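\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Hl}{H_{\rm lin}}
\newcommand{\ad}{\operatorname{ad}}
\def\norm#1{\|#1\|}
\def\bra#1{\langle#1\rangle}
\def\wt#1{\widetilde{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
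\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Non-squeezing for the modified Kawahara equation]{Symplectic non-squeezing for the periodic modified Kawahara equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the modified Kawahara equation on $\T$ has Gromov's \emph{non-squeezing property} in its symplectic phase space $H_0^{-1/2}(\T)$, for all balls, all times and both signs of the nonlinearity. This answers a question left open by Kwak \cite{Kwak2020}. The flow has no continuous extension to $H_0^{-1/2}$, so the theorem concerns smooth solutions, and the usual uniform approximation by finite-dimensional flows is not available. We show instead that the conjugates of a finite-dimensional Hamiltonian map by the truncated renormalized flows converge in a weighted \emph{Hofer metric}. This requires bounds on Hamiltonians only, and none on differences of solutions. A variational argument turns this convergence into an intersection point bounded in $H^2$ uniformly in the truncation. The bounds on the Hamiltonians come from a normal form with two cancellations in the six-wave interactions.
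\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Setting}
Fifth-order equations of Kawahara type describe long waves when third-order dispersion is weak \cite{Kawahara1972}. We study the cubic member of the family,
\begin{equation}\label{eq:mK}
\pt v-\px^5v+\beta\px^3v+\gamma\px v-\frac\mu3\px(v^3)=0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $v$ is real, $\beta,\gamma\in\R$ and $\mu=\pm1$. Let $H_0^s$ be the Sobolev space of real functions $u=\sum_{n\ne0}u_ne^{inx}$ with zero mean, and put
\[\norm u_s^2=\sum_{n\ge1}n^{2s}|u_n|^2,\qquad \M(u)=\frac1{2\pi}\int_\T u^2\,dx=2\norm u_0^2.\]
The mass $\M$ is conserved. The substitution
\begin{equation}\label{eq:gauge}
v(t,x)=u(t,x+\mu t\M(u))
\end{equation}
transforms \eqref{eq:mK} into the renormalized equation
\begin{equation}\label{eq:RK}
\pt u-\px^5u+\beta\px^3u+\gamma\px u-\mu\big(u^2-\M(u)\big)\px u=0.
\end{equation}
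Both equations have global flows on the energy space $H_0^2$. We write $S(t)$ for the flow of \eqref{eq:mK} and $\Phi(t)$ for that of \eqref{eq:RK}.

Both are Hamiltonian for the Gardner symplectic form, whose Darboux coordinates are $z_n=n^{-1/2}u_n$, $n\ge1$. The Euclidean balls in these coordinates are
\[B_R(f_*)=\{f\in H_0^{-1/2}:\norm{f-f_*}_{-1/2}<R\}.\]
By Gromov's theorem \cite{Gromov1985}, a finite-dimensional Hamiltonian flow cannot map a ball into a cylinder $\{|z_k-\zeta|\le r\}$ of smaller radius. For a PDE, the corresponding statement says that the evolution cannot reduce the uncertainty in a single Fourier mode below the radius of the ball of data.

Kwak \cite{Kwak2020} proved that \eqref{eq:mK} is globally well-posed in $L^2(\T)$. In Section 1.1 of that paper he raised the non-squeezing problem, and suggested reaching it through global well-posedness in $H^{-1/2}$. We solve the problem without any well-posedness theory below the energy space.

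\subsection{Different phenomena: quadratic vs. cubic}
For KdV \cite{CKSTT2005} and its higher-order analogues with quadratic nonlinearity \cite{HK2016}, the flow is well-posed in $H_0^{-1/2}$. Its low modes are approximated by those of a truncated flow, uniformly on balls, and Gromov's theorem passes to the limit.

The cubic equation behaves differently. First, the speed $\M(u)$ in \eqref{eq:gauge} is unbounded on every ball of $H_0^{-1/2}$, which makes $S(t)$ discontinuous there. Second, after renormalization the $n$-th mode still has a nonlinear frequency shift $-\mu n^2|z_n|^2$. This destroys uniform continuity already below $H^{1/2}$ \cite{Kwak2020}. Third, on a ball of $H_0^{-1/2}$ the terms of degree $2m$ and frequency $N$ in a normal form have natural size $N^{4-m}$. Thus neither the six-wave nor the eight-wave interactions are small by size alone.

\subsection{Main results}
\begin{theorem}[Non-squeezing]\label{thm:main}
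Let $f_*\in H_0^{-1/2}$, $0<r<R$, $T\in\R$, $\zeta\in\C$, and let $k\ge1$ be an integer. There is a trigonometric polynomial $f\in B_R(f_*)$ such that
\[k^{-1/2}\big|(S(T)f)_k-\zeta\big|>r.\]
The same statement holds with $\Phi(T)$ in place of $S(T)$.
\end{theorem}

For the renormalized flow we prove more, namely the sharp energy--capacity inequality for images of balls. Hamilton's equations are normalized as $\dot z_n=i\partial H/\partial\bar z_n$, so that a disc of radius $R$ has symplectic area $2\pi R^2$.

\begin{theorem}[Non-displacement]\label{thm:disp}
Let $f_*\in H_0^{-1/2}$, $R>0$ and $T\in\R$. Let $G$ be a smooth, compactly supported function of finitely many of the coordinates $z_n$, with $0\le G<2\pi R^2$, and let $\tau$ be its time-one map. There are $f,g\in H_0^2\cap B_R(f_*)$ such that
\[\Phi(T)g=\tau\big(\Phi(T)f\big).\]
\end{theorem}

The constant $2\pi R^2$ cannot be increased, even for $T=0$; see Section \ref{sec:ren}. The next proposition is used to return from \eqref{eq:RK} to \eqref{eq:mK}.

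\begin{proposition}\label{prop:high}
Let $f\in H^2_0$ be a trigonometric polynomial and $a\ge0$. For all $T$ and $k$, as the integer $\la$ tends to infinity,
\[\big(S(T)(f+2a\cos\la x)\big)_k\longrightarrow e^{i\mu kT(\M(f)+2a^2)}\,(\Phi(T)f)_k .\]
\end{proposition}

\begin{remark}
Since $\cos\la x\to0$ in $H_0^{-1/2}$, it follows that $S(T)$, $T\ne0$, has no continuous extension to $H_0^{-1/2}$, even with values in distributions. Hence non-squeezing for \eqref{eq:mK} cannot be obtained from well-posedness of \eqref{eq:mK} in the phase space. The same discontinuity was found for mKdV by Molinet \cite{Molinet2012}. We make no claim about well-posedness of \eqref{eq:RK} below $L^2$.
\end{remark}

\subsection{About the proof of Theorem \ref{thm:disp}}
Let $\Phi_N$ be the time-$T$ map of \eqref{eq:RK} with the nonlinearity smoothly truncated at frequency $N$. The map $\psi_N=\Phi_N^{-1}\circ\tau\circ\Phi_N$ acts only on the modes $n\le2N$. Finite-dimensional theory gives a point of the ball which $\psi_N$ maps into the ball. To pass to the limit we need such a point with a bound in $H^2$ independent of $N$.

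Our main estimate, Proposition \ref{prop:hofer}, says that on the ball $\psi_{2N}$ is obtained from $\psi_N$ by the flow of a Hamiltonian $L_s$ with
\begin{equation}\label{eq:introL}
|L_s(u)|\lesssim N^{-5-\delta}\big(1+\norm u_2^2\big).
\end{equation}
No bound on the derivatives of $L_s$ is asserted, so the two maps need not be pointwise close. To prove \eqref{eq:introL}, we remove the interactions between distant frequencies by a normal form. A second normal form reduces the exchange of mass between nearby frequencies to a Hamiltonian of size $N^{0+}$. Among $N^{1/100}$ disjoint frequency windows, at least one carries little mass, and we switch off the remaining exchange in every such window. Such a window then separates low from high frequencies for all time, and the high-frequency dynamics cancels in the conjugation.

We next compose $\psi_N$ with a rotation of the $j$-th dyadic block by an angle $\theta_j$. A minimax selects the action $c(\theta)$ of a fixed point, and $\partial c/\partial\theta_j$ is the squared norm of the $j$-th block of this point. By \eqref{eq:introL}, $c$ depends very little on $\theta_j$ for large $j$. Averaging in the angles yields the $H^2$ bound. This part, Theorem \ref{thm:abstract}, is independent of the equation.

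\subsection{About the literature}
Kuksin \cite{Kuksin1995} proved non-squeezing for flows which are compact perturbations of linear ones. Bourgain \cite{Bourgain1994} treated the periodic cubic NLS by approximating its low modes. That method was extended to KdV by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT2005}, to higher-order and coupled KdV equations by Hong--Kwak \cite{HK2016} and Hong--Kwon \cite{HKwon}, and to the fourth-order NLS by Kwak \cite{Kwak2018}. See \cite{KVZ,Ntekoume} for non-compact domains and \cite{Hong} for an abstract version. These proofs rest on estimates for the flow in the symplectic space. Abbondandolo \cite{Abbondandolo} has shown that non-squeezing fails for general symplectic maps of a Hilbert space, so some structure of the equation has to be used.

The symplectic argument below builds on Hofer's metric and displacement energy \cite{Hofer1990}, the action selectors of Viterbo and Hofer--Zehnder \cite{Viterbo1992,HZ1994}, and Struwe's idea of differentiating a monotone minimax value \cite{Struwe1990}. Here we use one parameter for each dyadic block in order to gain regularity. Measuring polynomials on level sets of the resonance function by Strichartz estimates is an idea of Bourgain \cite{Bourgain2004}, developed by Bernier, Gr\'ebert and Robert \cite{BGR}. Our Strichartz estimate follows from the decoupling theorem of Bourgain and Demeter \cite{BD2015}.

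\subsection*{Organization of this paper}
Section \ref{sec:pre} contains notation and basic estimates. The six-wave cancellations are proved in Section \ref{sec:six} and the estimate \eqref{eq:introL} in Section \ref{sec:nf}. Section \ref{sec:ns} treats the renormalized flow, and Section \ref{sec:return} the original one. The appendices contain the Strichartz estimate and the construction of the action selector.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
The integer $N$ is always large. Implicit constants may depend on $\beta,\gamma,T,G$ and the constant $A$ below, but not on $N$. A bound by $N^{a+}$ means a bound by $C_\eps N^{a+\eps}$ for every $\eps>0$. We fix
\[\Lambda=N^{1/100},\qquad K=N/\Lambda,\qquad\delta=1/400,\]
and an even function $\sigma\in C_c^\infty(-2,2)$ with $0\le\sigma\le1$ and $\sigma=1$ on $[-1,1]$. Let $\E_N\subset H^2_0$ be the space of trigonometric polynomials of degree at most $N$.

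For $\bn=(n_1,\dots,n_m)$ put $u_\bn=u_{n_1}\cdots u_{n_m}$, $x_{ab}=n_a+n_b$ and
\[\Omega(\bn)=\sum_jp(n_j),\qquad p(n)=n^5+\beta n^3-\gamma n.\]
The numbers $|n_j|$ are the \emph{frequencies} of $\bn$, and $\max|n_j|-\min|n_j|$ is its \emph{spread}. We call $\bn$ \emph{paired} if it can be split into pairs $(n,-n)$. In that case $u_\bn$ is a product of actions $|u_n|^2$. On $\R^4$ define
\[Q=\sum_jn_j^2+\frac65\beta,\qquad B=\frac14\sum_{a<b}(n_a^2-n_b^2)^2.\]
If $n_1+\dots+n_4=0$, then
\begin{equation}\label{eq:res}
\Omega=-\frac52x_{12}x_{13}x_{23}Q,\qquad \sum_jn_j^2=x_{12}^2+x_{13}^2+x_{23}^2,\qquad B=x_{12}^2x_{13}^2+x_{12}^2x_{23}^2+x_{13}^2x_{23}^2.
\end{equation}
Such a quadruple is unpaired exactly when $x_{12}x_{13}x_{23}\ne0$. We write $\sum^*$ for sums over unpaired integer quadruples with sum zero. For these, \eqref{eq:res} gives
\begin{equation}\label{eq:gap}
|\Omega|\gtrsim n_*^3\qquad\text{when } n_*=\max|n_j|\text{ is large}.
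\end{equation}

\subsection{Setting}
A real function $F$ on $\E_N$ has Hamiltonian vector field $(X_F)_n=in\,\partial F/\partial u_{-n}$ and flow $\phi_F^t$. The Poisson bracket is
\[\{F,F'\}=dF(X_{F'})=\sum_{n\ne0}in\,\frac{\partial F}{\partial u_n}\frac{\partial F'}{\partial u_{-n}}.\]
The mass generates translations. Hence a smooth translation-invariant Hamiltonian conserves $\M$, and its flow is complete. Equation \eqref{eq:RK} has Hamiltonian $\Hl+P$, where
\[\Hl=\sum_{n\ge1}p(n)|z_n|^2,\qquad P(u)=\frac\mu{12}\Big(\frac1{2\pi}\int_\T u^4\,dx-3\M(u)^2\Big).\]
Let $P_M(u)=P\big(\sum_n\sigma(n/M)u_ne^{inx}\big)$ and $H_M=\Hl+P_M$. With $\varsigma(\bn)=\prod_j\sigma(n_j/M)$,
\begin{equation}\label{eq:PM}
P_M=\frac\mu{12}{\sum}^*\varsigma(\bn)u_\bn-\frac\mu4\sum_{n\ne0}\sigma(n/M)^4|u_n|^4.
\end{equation}
The Gagliardo--Nirenberg inequality gives $|P_M|\lesssim\M^{7/4}\norm u_2^{1/2}$. Therefore, for a large constant $C_0$ and uniformly in $M$,
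\begin{equation}\label{eq:energy}
H_M+C_0(1+\M)^{7/3}\sim\mathcal E,\qquad\text{where }\ \mathcal E(u)=\norm u_2^2+(1+\M(u))^{7/3}.
\end{equation}

The following classical facts are all that we need about the Cauchy problem.

\begin{lemma}\label{lem:H2}
For $f\in H_0^2$, \eqref{eq:RK} has a unique solution $\Phi(t)f$ in $L^\infty(\R;H_0^2)\cap C(\R;H_0^1)$, which is smooth if $f$ is. On bounded subsets of $H_0^2$, $\Phi(t)$ is Lipschitz in the $L^2$ norm. If $M_j\to\infty$, $f^j\in\E_{2M_j}$ and $f^j\rightharpoonup f$ in $H_0^2$, then $\phi^t_{H_{M_j}}f^j\to\Phi(t)f$ in $H_0^1$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy} the truncated solutions are bounded in $H^2$, and their time derivatives are bounded in $H^{-3}$. So they are precompact in $C_{\rm loc}(\R;H^1)$, and every limit solves \eqref{eq:RK}. Since $H^2\subset W^{1,\infty}$, integration by parts gives $|\pt\norm{u-u'}_0^2|\le C\norm{u-u'}_0^2$ for two solutions, with $C$ depending on their $H^2$ bounds. The usual $H^m$ energy estimate gives persistence of regularity.
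\end{proof}

From now on $T$, $G$ and $\tau$ are as in Theorem \ref{thm:disp}. Note that $\tau$ changes $\M(u)$ and $\norm u_2^2$ by $O(1)$. We write
\[\Psi[H]=\phi_H^{-T}\circ\tau\circ\phi_H^T,\qquad\psi_M=\Psi[H_M].\]
The map $\psi_M$ is the product of a map of $\E_{2M}$ with the identity on the higher modes.

\subsection{Spaces of polynomials}
Until the end of Section \ref{sec:nf} we work on $\E_{4N}$. We fix $A\ge1$ and put
\[\D=\{u\in\E_{4N}:\M(u)\le AN\}.\]
A \emph{polynomial} of degree $m$ is a sum $F=\sum_{\Gamma_m}F(\bn)u_\bn$ with symmetric symbol $F(\bn)$, where
\[\Gamma_m=\{\bn\in\Z^m:\ n_1+\dots+n_m=0,\ 0<|n_j|\le4N\}.\]
Only bounded degrees will occur. Expressions such as $F/(i\Omega)$ denote operations on the symbol. Define
\[[F]=N^{m/2}\sup\Big\{\sum_{\Gamma_m}|F(\bn)|\prod_{j=1}^mg_j(n_j):\ g_j\ge0,\ \norm{g_j}_{\ell^2}\le1\Big\}.\]
Let $F^{(l)}$ be the part of $F$ with $lN^3\le\Omega<(l+1)N^3$, and put
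\[[F]_\infty=\sup_l[F^{(l)}],\qquad[F]_1=\sum_l[F^{(l)}]\ge[F].\]
Only $|l|\lesssim N^2$ occurs, so
\begin{equation}\label{eq:log}
\big[F/(1+N^{-3}|\Omega|)\big]_1\lesssim N^{0+}[F]_\infty.
\end{equation}
We call $F$ \emph{high} if each of its monomials has a frequency $\gtrsim N$. Each monomial then has at least two such frequencies.

\begin{definition}
A function $F$ is \emph{negligible} if $|F(u)|\lesssim N^{-5-\delta}\norm u_2^2$ on $\D$.
\end{definition}

\begin{lemma}\label{lem:poly}
We have $[\{F,F'\}]\lesssim[F][F']$ and $[\{F,F'\}]_\infty\lesssim[F]_\infty[F']_1$. If $F$ is high, then so is $\{F,F'\}$, and on $\D$
\[|F(u)|\lesssim N^{-5}[F]\norm u_2^2,\qquad\norm{X_F(u)}_2\lesssim[F]\norm u_2.\]
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality in the contracted index $n$, with $|n|\le4N$. The second follows because $\Omega$ is additive under contraction. A contraction removes only one of the two high frequencies of a monomial. For the last two bounds, estimate the high-frequency factors (two for $F$, one for $X_F$) by $CN^{-2}\norm u_2$ in $\ell^2$, and the other $m-2$ factors by $(AN)^{1/2}$.
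\end{proof}

Thus a high polynomial with $[F]\lesssim N^{-\delta}$ is negligible. If $\chi$ is real and high with $[\chi]\le1$, Gronwall's inequality gives
\begin{equation}\label{eq:stable}
\norm{\phi_\chi^tu}_2\sim\norm u_2,\qquad u\in\D,\ |t|\le1.
\end{equation}
Composition with $\phi_\chi^t$ therefore preserves negligibility.

If $F$ is real and supported in $\Omega\ne0$, then $\chi=F/(i\Omega)$ is real and $\{\Hl,\chi\}=-F$. With $\ad=\{\cdot,\chi\}$, Taylor's formula reads
\begin{equation}\label{eq:Lie}
\begin{aligned}
(\Hl+W)\circ\phi_\chi^1={}&\Hl+\sum_{l=0}^q\ad^l\Big(\frac W{l!}-\frac F{(l+1)!}\Big)\\
&+\int_0^1\Big(\frac{(1-t)^q}{q!}\ad^{q+1}W-\frac{(1-t)^{q+1}}{(q+1)!}\ad^{q+1}F\Big)\circ\phi_\chi^t\,dt.
\end{aligned}
\end{equation}

\subsection{Basic estimates}
By Young's inequality, for symbols on $\Gamma_m$, $m\ge4$,
\begin{equation}\label{eq:Young}
[1]\lesssim N^{m-1},\qquad\big[\one_{x_{ab}\ne0}\,|x_{ab}|^{-1}\big]\lesssim N^{m-2+}.
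\end{equation}
On level sets of $\Omega$ one has better bounds, proved in Appendix \ref{app:L6}.

\begin{lemma}[$L^6$-Strichartz estimate]\label{lem:L6}
Let $F$ have degree $m$ and $|F(\bn)|\le1$.
\begin{enumerate}
\item If $m=6$ and $F$ is high, then $[F]_\infty\lesssim N^{19/5+}$.
\item If $m\in\{4,6\}$ and all frequencies of $F$ are $\gtrsim N$, then $[F]_\infty\lesssim N^{m/2+}$.
\end{enumerate}
\end{lemma}

Let $e_1,\dots,e_6$ be the elementary symmetric polynomials in six variables. The next lemma is a quantitative consequence of Glaeser's theorem on symmetric functions \cite{Glaeser1963}. We give a direct proof.

\begin{lemma}\label{lem:sym}
Let $h\in C_c^\infty((-2,2)^6)$ be symmetric, with $h(-\xi)=-h(\xi)$. If $e_1(\xi)=0$, then
\[|h(\xi)|\lesssim\norm h_{C^{18}}\big(|e_3(\xi)|+|e_5(\xi)|\big).\]
\end{lemma}

\begin{proof}
We may assume $\xi\in[-2,2]^6$. Put $g_\la(\xi)=\sum_je^{i\la\xi_j}$. By Newton's interpolation formula, $t\mapsto e^{i\la t}$ agrees at the points $\pm\xi_j$ with a polynomial of degree at most $11$ whose coefficients are $O(\bra\la^{11})$. Odd power sums belong to the ideal generated by $e_1,e_3,e_5$. Hence
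\[|g_\la(\xi)-g_\la(-\xi)|\lesssim\bra\la^{11}(|e_3|+|e_5|).\]
For $t\in\R^6$, inclusion--exclusion expresses the symmetrization of $e^{it\cdot\xi}$ as a fixed polynomial in the bounded functions $g_\la(\xi)$, where $\la$ runs over the subsums of $t_1,\dots,t_6$. Fourier inversion now gives
\[2|h(\xi)|=|h(\xi)-h(-\xi)|\lesssim(|e_3|+|e_5|)\int_{\R^6}\bra t^{11}|\widehat h(t)|\,dt.\qedhere\]
\end{proof}

\section{Sextilinear estimates}\label{sec:six}
Let $M\in\{N,2N\}$. On $\R^4$ define
\[\nu=\sigma\big(B/(NK)^2\big),\qquad\ell=\prod_j\sigma(100n_j/N),\qquad\varphi=(1-\nu)(1-\ell).\]
For $|\bn|\lesssim N$, each derivative of these functions costs at most a factor $C\Lambda^2/N$. The same is true of $1/B$ and $1/Q$ on the support of $\varphi$, where $B\ge N^4\Lambda^{-2}$ and $Q\gtrsim N^2$.

\subsection{Interactions of distant frequencies}
Put
\[P^{\rm w}=\frac\mu{12}{\sum}^*\varsigma\varphi\,u_\bn,\qquad P^{\rm r}=P_M-P^{\rm w},\qquad\chi_1=\frac{P^{\rm w}}{i\Omega},\qquad F_6=\Big\{P_M-\frac12P^{\rm w},\chi_1\Big\}.\]
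By \eqref{eq:res}, the symbol of $\chi_1$ is a constant multiple of
\begin{equation}\label{eq:chi1}
\frac{\varsigma\varphi}{QB}\Big(\frac{x_{13}x_{23}}{x_{12}}+\frac{x_{12}x_{23}}{x_{13}}+\frac{x_{12}x_{13}}{x_{23}}\Big).
\end{equation}
This holds on paired quadruples too, if fractions with zero denominator are omitted. The numerators are at most $B^{1/2}$. So $\chi_1$ is high, and \eqref{eq:Young} gives
\begin{equation}\label{eq:chi1norm}
[\chi_1]\lesssim N^{-2+}\Lambda,\qquad[P_M]+[P^{\rm w}]\lesssim N^3,\qquad[F_6]\lesssim N^{1+}\Lambda.
\end{equation}
Near the resonant set $F_6$ is much smaller, because the poles in \eqref{eq:chi1} cancel.

\begin{lemma}\label{lem:wide}
We have $\big[F_6/(1+N^{-3}|\Omega|)\big]\lesssim N^{-1/10}$.
\end{lemma}

\begin{proof}
Write $P_M-\frac12P^{\rm w}=P'+Z$, where $P'$ has the smooth symbol $\frac\mu{12}\varsigma(1-\varphi/2)$ on all of $\Gamma_4$. The symbol of $Z$ is bounded and supported on paired quadruples, so $[Z]\lesssim N^2$. On the support of $\chi_1$, and hence on that of $\{Z,\chi_1\}$, we have $|\Omega|\gtrsim N^3K$. Thus $\{Z,\chi_1\}$ contributes $O(N^{0+}\Lambda/K)$.

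For $I\subset\{1,\dots,6\}$ with $|I|=3$, let $\bn_I=(n_j)_{j\in I}$ and $n_I=\sum_{j\in I}n_j$. The symbol of $\{P',\chi_1\}$ is a constant multiple of
\begin{equation}\label{eq:bracket}
\sum_In_I\,\chi_1(\bn_I,-n_I)\,P'(\bn_{I^c},n_I).
\end{equation}
Inserting \eqref{eq:chi1}, we obtain a constant multiple of $\sum_{a<b,\,x_{ab}\ne0}h_{ab}/x_{ab}$, where
\[h_{12}(\bn)=\sum_{j=3}^6n_I\,x_{1j}x_{2j}\,\frac{\varsigma\varphi}{QB}(\bn_I,-n_I)\,P'(\bn_{I^c},n_I),\qquad I=\{1,2,j\},\]
and the other $h_{ab}$ are obtained by permutation. These functions are smooth, and $|\nabla h_{12}|\lesssim N^{-4}\Lambda^4$. We claim that on $\Gamma_6$, if $x_{12}\ne0$,
\begin{equation}\label{eq:h12}
|h_{12}|\lesssim\Lambda^8\big(N^{-4}|x_{12}|+N^{-8}|\Omega|\big).
\end{equation}

Let $\bn'=(n_1,-n_1,n_3,n_4,n_5,n_6+x_{12})$. Then
\begin{equation}\label{eq:move}
|h_{12}(\bn)-h_{12}(\bn')|\lesssim N^{-4}\Lambda^4|x_{12}|,\qquad|\Omega(\bn')|\le|\Omega(\bn)|+CN^4|x_{12}|.
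\end{equation}
At $\bn'$ we have $n_I=n_j'$, and the factor $P'$ does not depend on $j$. With $q(t)=t^4+\frac35\beta t^2$,
\[h_{12}(\bn')=P'(n_3',\dots,n_6')\sum_{j=3}^6g(n_j'),\qquad g(t)=\frac{t\,(\varsigma\varphi)(n_1,-n_1,t,-t)}{2(q(t)-q(n_1))}.\]
The function $g$ is smooth and odd, and
\begin{equation}\label{eq:g3}
|g'''(t)|\lesssim N^{-8}\Lambda^8\bra t^2.
\end{equation}
For $|t|\ge N/200$ this follows from the derivative bounds at the start of this section. Let $|t|<N/200$. If $|n_1|\le N/100$, then $g(t)=0$. Otherwise $\nu=0$, the factor $\varsigma\varphi$ is independent of $t$, and \eqref{eq:g3} follows from
\[\frac t{q(t)-q(n_1)}=-\frac t{q(n_1)}+\frac{t\,q(t)}{q(n_1)(q(t)-q(n_1))}.\]

Since $n_3'+\dots+n_6'=0$ and $g$ is odd, the sum of the $g(n_j')$ is a third difference:
\[\sum_{j=3}^6g(n_j')=-\frac12\sum_{\iota\in\{\pm1\}^3}\iota_1\iota_2\iota_3\,g\Big(\frac{\iota_1x_{34}+\iota_2x_{35}+\iota_3x_{45}}2\Big).\]
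All the arguments are of the form $\pm n_j'$. By \eqref{eq:g3} and \eqref{eq:res},
\[|h_{12}(\bn')|\lesssim N^{-8}\Lambda^8|x_{34}x_{35}x_{45}|\max_{j\ge3}\bra{n_j'}^2\lesssim N^{-8}\Lambda^8(1+|\Omega(\bn')|).\]
Together with \eqref{eq:move}, this proves \eqref{eq:h12}.

The high polynomial $\{P',\chi_1\}/(1+N^{-3}|\Omega|)$ therefore has symbol
\[O\Big(\Lambda^8N^{-4}+\Lambda^8N^{-5}\sum_{x_{ab}\ne0}|x_{ab}|^{-1}\Big)\]
in which the first term retains the factor $(1+N^{-3}|\Omega|)^{-1}$. Apply Lemma \ref{lem:L6}(1) and \eqref{eq:log} to the first term, and \eqref{eq:Young} to the second. The norm is $\lesssim\Lambda^8(N^{-1/5+}+N^{-1+})\lesssim N^{-1/10}$.
\end{proof}

\subsection{Interactions of nearby frequencies}\label{sec:narrow}
Every monomial of $P^{\rm r}$ either has all frequencies at most $N/50$, or has spread $O(K)$. Write $P^{\rm r}=P^{\rm in}+P^{\rm out}$, where $P^{\rm in}$ consists of the monomials with all frequencies in $[N/8,N]$. Then $P^{\rm in}$ is independent of $M$, and its symbol on unpaired quadruples in this range is $\mu\nu/12$. A monomial of $P^{\rm out}$ has either all frequencies at most $N/7$ or all frequencies at least $4N/5$. Only those of the second kind depend on $M$.

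Choose $\rho_0\in C_c^\infty(\frac16,\frac23)$ with $0\le\rho_0\le1$ and $\rho_0=1$ on $[\frac15,\frac35]$. Put $\rho(\bn)=\prod_j\rho_0(|n_j|/N)$ and
\[P^{\rm n}=\frac\mu{12}{\sum}^*\nu\rho\,u_\bn,\qquad\chi_3=\frac{P^{\rm n}}{i\Omega},\qquad F_6'=\Big\{P^{\rm in}-\frac12P^{\rm n},\chi_3\Big\}.\]
The monomials of $F_6'$ have spread $O(K)$ and frequencies within $O(K)$ of $[N/6,2N/3]$. The obvious bound on the symbol is $N^{-2}$. The next lemma gains a factor $N$ near the resonant set. It is an approximate version of the vanishing of six-wave interactions for the integrable cubic NLS.

\begin{lemma}\label{lem:narrow}
There is $c_0>0$ such that, for unpaired $\bn\in\Gamma_6$ with $|\Omega|\le c_0N^3$,
\[|F_6'(\bn)|\lesssim N^{-3}+N^{-5}|\Omega|.\]
\end{lemma}

\begin{proof}
Let $\bn$ be in the support of $F_6'$. If some $x_{ab}$ vanished, the other four entries would be unpaired, and \eqref{eq:gap} would give $|\Omega|\gtrsim N^3$. So all $x_{ab}$ are nonzero if $c_0$ is small, and paired quadruples do not contribute to the bracket. For $I=\{a,b,c\}$ we have $2n_I=x_{ab}+x_{ac}+x_{bc}$. As in \eqref{eq:bracket}, $F_6'(\bn)$ is a constant multiple of
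\[\sum_{I=\{a,b,c\}}\frac{2n_I\,w_I}{x_{ab}x_{ac}x_{bc}}=\sum_{a=1}^6\frac{W_a}{\Pi_a},\]
where
\[w_I=\frac{\nu\rho}Q(\bn_I,-n_I)\,\big(\nu(1-\rho/2)\big)(\bn_{I^c},n_I),\qquad W_a=\sum_{I\ni a}w_I\prod_{d\notin I}x_{ad},\qquad\Pi_a=\prod_{b\ne a}x_{ab}.\]
In particular $|W_a/\Pi_a|\lesssim N^{-2}$.

Let $e_j=e_j(\bn)$, so that $e_1=0$. Subtracting the values of $\prod_b(t+n_b)$ at $t=n_a$ and $t=-n_a$ gives $\Pi_a=e_3n_a^2+e_5$. Newton's identities give $\Omega=5e_5-5e_2e_3+3\beta e_3$. Hence
\begin{equation}\label{eq:Pi}
\Pi_a=e_3n_a^2+e_5=e_3q_a+\frac\Omega5,\qquad q_a=n_a^2-\frac12\sum_bn_b^2-\frac35\beta.
\end{equation}
Here $-q_a\sim N^2$, because the spread is $o(N)$. Relabel so that $|\Pi_1|=\max_a|\Pi_a|$. By \eqref{eq:Pi},
\begin{equation}\label{eq:split}
\sum_a\frac{W_a}{\Pi_a}=\frac{q_1}{\Pi_1}\sum_a\frac{W_a}{q_a}+\sum_a\frac{W_a}{\Pi_a}\cdot\frac{\Omega\,(q_a-q_1)}{5q_a\Pi_1}.
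\end{equation}

Let $\kappa\ge1$ be the spread of $\bn$. Three entries of $\bn$ are positive and three are negative, and some pair of opposite signs has $|x_{ab}|\ge\kappa/2$. Thus $|\Pi_1|\gtrsim N^2\kappa$, while $|q_a-q_1|\lesssim N\kappa$. The last sum in \eqref{eq:split} is therefore $O(N^{-5}|\Omega|)$.

The formulas above define $W_a$ and $q_a$ on $\R^6$, and $\sum_aW_a/q_a$ is symmetric and odd. Regard it as a function of $\xi=\bn/N$. Multiply it by a fixed even symmetric cutoff, equal to one at the points under consideration and supported where $\frac1{10}<|\xi_j|<1$ and $\max|\xi_j|<1.1\min|\xi_j|$. There $-q_a\sim N^2$, so the product has $C^{18}$ norm $O(N^{-1}\Lambda^{36})$. Lemma \ref{lem:sym} and \eqref{eq:Pi} give
\[\Big|\sum_a\frac{W_a}{q_a}\Big|\lesssim N^{-1}\Lambda^{36}\Big(\frac{|e_3|}{N^3}+\frac{|e_5|}{N^5}\Big)\lesssim N^{-6}\Lambda^{36}\big(|\Pi_1|+|\Omega|\big).\]
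So the first term on the right of \eqref{eq:split} is $O\big(N^{-4}\Lambda^{36}(1+N^{-2}|\Omega|)\big)$. Since $\Lambda^{36}\le N$, the lemma follows.
\end{proof}

\section{Decoupling of high frequencies}\label{sec:nf}
\subsection{Normal form}
\begin{proposition}\label{prop:nf}
For each $M\in\{N,2N\}$ there are real high polynomials $\chi_1,\dots,\chi_5$ with $[\chi_i]\le N^{-1/2}$, and a smooth translation-invariant function $\wt H_M$ on $\E_{4N}$, such that:
\begin{enumerate}
\item $H_M\circ\phi^1_{\chi_1}\circ\dots\circ\phi^1_{\chi_5}-\wt H_M$ is negligible;
\item $\Psi[\wt H_N]=\Psi[\wt H_{2N}]$ on $\D$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $\equiv$ for equality up to a negligible function.

\medskip

\textbf{Step 1} (distant frequencies). Apply \eqref{eq:Lie} with $\chi=\chi_1$ and $q=1$. By \eqref{eq:chi1norm}, the double brackets in the remainder have norm $O(N^{-1+}\Lambda^2)$. Hence
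\[H_M\circ\phi^1_{\chi_1}\equiv\Hl+P^{\rm r}+F_6.\]
Let $\chi_2=F_6\one_{|\Omega|>N^3}/(i\Omega)$. Lemma \ref{lem:wide} gives
\[[\chi_2]\lesssim N^{-3-1/10},\qquad[F_6\one_{|\Omega|\le N^3}]\lesssim N^{-1/10}.\]
Since $[P^{\rm r}]+[F_6]\lesssim N^3$, formula \eqref{eq:Lie} with $q=0$ yields
\[H_M\circ\phi^1_{\chi_1}\circ\phi^1_{\chi_2}\equiv\Hl+P^{\rm in}+P^{\rm out}.\]

\medskip

\textbf{Step 2} (nearby frequencies). All generators and brackets in this step are independent of $M$. Their monomials have spread $O(K)$ and frequencies within $O(K)$ of $[N/6,2N/3]$. In particular the transformations leave $P^{\rm out}$ unchanged.

Say that a polynomial of degree $2m$ is of \emph{type I} or of \emph{type II} if, respectively,
\[[F]_\infty+K^{-1}[F]\lesssim N^{4-m+}\qquad\text{or}\qquad[F]_1\lesssim N^{1-m+}.\]
We use three facts, which follow from Lemma \ref{lem:poly} and \eqref{eq:log}.
\begin{itemize}
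\item The bracket of a polynomial of type I with one of type II is of type I.
\item If $F$ is of type I and $c>0$ is fixed, then $F\one_{|\Omega|>cN^3}/(i\Omega)$ is of type II.
\item A high polynomial of type I and degree at least $10$ has norm $O(N^{0+}\Lambda^{-1})$, so it is negligible.
\end{itemize}

Both $P^{\rm in}$ and $P^{\rm n}$ are of type I. The bound on $[\,\cdot\,]_\infty$ is Lemma \ref{lem:L6}(2). The bound $[\,\cdot\,]\lesssim N^2K$ follows by splitting the frequencies into intervals of length $K$ and using the inequalities of Young and Cauchy--Schwarz. By \eqref{eq:gap}, $\chi_3$ is of type II. Therefore
\[(\Hl+P^{\rm in})\circ\phi^1_{\chi_3}\equiv\Hl+(P^{\rm in}-P^{\rm n})+F_6'+F_8,\]
with $F_6'$ and $F_8$ of type I and of degrees $6$ and $8$.

Let $\chi_4=F_6'\one_{|\Omega|>N^2}/(i\Omega)$. On $|\Omega|\le c_0N^3$ its symbol is $O(N^{-5})$ by Lemma \ref{lem:narrow}. So $\chi_4$ is of type II, by Lemma \ref{lem:L6}(2) and the second fact above. Write
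\[F_6'\one_{|\Omega|\le N^2}=Z_6+Y_6,\]
where $Z_6$ is the paired part. The symbol of $Y_6$ is $O(N^{-3})$, so $[Y_6]\lesssim N^{0+}$. Up to negligible terms, composition with $\phi^1_{\chi_4}$ replaces $F_6'$ by $Z_6+Y_6$ and $F_8$ by another polynomial $F_8'$ of type I and degree $8$.

Finally let $\chi_5=F_8'\one_{|\Omega|>N^3}/(i\Omega)$, which is of type II, and $Y_8=F_8'\one_{|\Omega|\le N^3}$. We arrive at
\begin{equation}\label{eq:nf}
H_M\circ\phi^1_{\chi_1}\circ\dots\circ\phi^1_{\chi_5}\equiv H_M^\circ+Y,\qquad Y=Y_6+Y_8,\qquad[Y_6]+[Y_8]\lesssim N^{0+},
\end{equation}
where $H_M^\circ=\Hl+P^{\rm out}+(P^{\rm in}-P^{\rm n})+Z_6$. By construction:
\begin{itemize}
\item[(a)] every monomial of $H_M^\circ$ or $Y$ has all frequencies at most $N/50$, or spread at most $C_1K$;
\item[(b)] every monomial of $H_M^\circ$ with a frequency in $[N/4,N/2]$ is paired;
\item[(c)] only monomials with all frequencies at least $4N/5$ depend on $M$.
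\end{itemize}

\medskip

\textbf{Step 3} (windows of small mass). Choose disjoint intervals $\mathcal W_1,\dots,\mathcal W_J\subset[N/4,N/2]$ of length $2C_1K$, with $J\sim\Lambda$. Put $m_j(u)=\sum_{|n|\in\mathcal W_j}|u_n|^2$. Define $\Theta u$ by
\[(\Theta u)_n=\Big(1-\sigma\Big(\frac{Jm_j(u)}{2AN}\Big)\Big)u_n\quad\text{if }|n|\in\mathcal W_j,\]
and $(\Theta u)_n=u_n$ outside the windows. The function
\[\wt H_M=H_M^\circ+Y\circ\Theta\]
is smooth and translation-invariant.

We have $|(\Theta u)_n|\le|u_n|$, and on each window $u-\Theta u$ has $\ell^2$ norm at most $(4AN/J)^{1/2}$. Let $\wt m_j$ be the mass of $u$ at frequencies within $C_1K$ of $\mathcal W_j$. On $\D$ we have $\wt m_j\le AN$ and $\sum_j\wt m_j\lesssim N^{-4}\norm u_2^2$. By (a) and multilinearity, for $m=6,8$,
\[|Y_m(u)-Y_m(\Theta u)|\lesssim[Y_m]N^{-m/2}\Big(\frac NJ\Big)^{1/2}\sum_j\wt m_j^{(m-1)/2}\lesssim N^{-5+}\Lambda^{-1/2}\norm u_2^2.\]
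This is negligible, which proves (1).

The open sets $U_j=\{m_j<2AN/J\}$ cover $\D$. Fix $j$. Let $u_-$ and $u_+$ be the modes below and above $\mathcal W_j$, and let $\mathcal I=(|u_n|^2)_{n\in\mathcal W_j}$. On $U_j$, $\Theta u$ vanishes on $\mathcal W_j$. By (a), no monomial has frequencies on both sides of $\mathcal W_j$. Together with (b) and (c), this gives
\[\wt H_M=H^-(u_-,\mathcal I)+H_M^+(\mathcal I,u_+)\quad\text{on }U_j,\]
with smooth translation-invariant functions $H^-$ and $H_M^+$, the first independent of $M$. They Poisson commute and their flows conserve $\mathcal I$. The map $\tau$ acts only on $u_-$, so it preserves $U_j$ and commutes with the flow of $H_M^+$. Hence $\Psi[\wt H_M]=\Psi[H^-]$ on $U_j$, which proves (2).
\end{proof}

\subsection{Difference of two truncations}
\begin{proposition}\label{prop:hofer}
Let $A_0>0$. For all large $N$ there is $L\in C_c^\infty((0,1)\times\E_{4N})$ with
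\begin{equation}\label{eq:L}
|L_s(u)|\lesssim N^{-5-\delta}\big(1+\norm u_2^2\big)\qquad\text{for all }s,u,
\end{equation}
whose time-one map sends $\psi_N(u)$ to $\psi_{2N}(u)$ whenever $u\in\E_{4N}$ and $\norm u_{-1/2}\le A_0$.
\end{proposition}

\begin{proof}
Let $\mathbb B$ be this closed ball, and take $A=8A_0^2+1$. On $\mathbb B$ we have $\M\le(A-1)N$. Fix $M\in\{N,2N\}$. For $0\le s\le1$ put
\[\mathcal T_s=\phi^s_{\chi_1}\circ\dots\circ\phi^s_{\chi_5},\qquad H^s=\wt H_M+s(H_M\circ\mathcal T_1-\wt H_M),\]
\[\psi^s=\mathcal T_s\circ\phi_{H^s}^{-T}\circ\mathcal T_s^{-1}\circ\tau\circ\mathcal T_s\circ\phi_{H^s}^T\circ\mathcal T_s^{-1}.\]
Then $\psi^0=\Psi[\wt H_M]$ and $\psi^1=\psi_M$.

Let $u\in\mathbb B$. Follow its trajectory through the factors of $\psi^s$, including the intermediate times of each flow. We claim that every point $w$ on it belongs to $\D$ and satisfies $\mathcal E(w)\sim\mathcal E(u)$. Indeed, only $\tau$ changes the mass, and it changes $\M$ and $\norm\cdot_2^2$ by $O(1)$. The flows of the $\chi_i$ obey \eqref{eq:stable}. The flow of $H^s$ conserves $H^s+C_0(1+\M)^{7/3}$, which is comparable to $\mathcal E$ on $\D$ by \eqref{eq:energy}, \eqref{eq:stable} and Proposition \ref{prop:nf}(1).

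Let $y=\psi^s(u)$. Interpolation gives $\M(u)\lesssim\norm u_{-1/2}^{8/5}\norm u_2^{2/5}$. Hence $1+\M(y)\lesssim\mathcal E(y)^{1/5}$, and so $\mathcal E(y)\le\norm y_2^2+C\mathcal E(y)^{7/15}$. It follows that, along the trajectory,
\begin{equation}\label{eq:traj}
\norm w_2^2\lesssim\mathcal E(y)\lesssim1+\norm y_2^2.
\end{equation}

Say that $F_s$ generates a path of symplectic maps $a_s$ if $\partial_sa_s=X_{F_s}\circ a_s$. If $F_s,F_s'$ generate $a_s,a_s'$, then $F_s+F_s'\circ a_s^{-1}$ generates $a_s\circ a_s'$. The path $\phi_{\chi_i}^{\pm s}$ is generated by $\pm\chi_i$. By variation of constants, $\phi_{H^s}^{\pm T}$ is generated by the function whose value at $\phi_{H^s}^{\pm T}(w)$ is
\[\int_0^{\pm T}(\partial_sH^s)(\phi_{H^s}^tw)\,dt.\]
Thus $\psi^s$ has a generator whose value at $y$ is a sum of boundedly many values and time integrals of negligible functions along the trajectory. By \eqref{eq:traj}, it satisfies \eqref{eq:L} on $\psi^s(\mathbb B)$.

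Run the path for $M=N$ backwards, then the path for $M=2N$ forwards. On $\mathbb B$ they match, by Proposition \ref{prop:nf}(2). Reparametrize by $[0,1]$ so that the path is constant near $0$, $\frac12$ and $1$. The graphs of the curves so obtained from $u\in\mathbb B$ form a compact set. The generator satisfies \eqref{eq:L} on this set and, with twice the constant, on a neighborhood of it. Multiply the generator by a cutoff with values in $[0,1]$, supported in this neighborhood and equal to one near the compact set. The curves remain integral curves.
\end{proof}

\section{Non-squeezing for the renormalized flow: Proof of Theorem \ref{thm:disp}}\label{sec:ns}
\subsection{Regular intersection points}
Let $\C^d=V_0\oplus\dots\oplus V_J$ be a splitting into blocks of coordinates, and write $y=(y^0,\dots,y^J)$. For $\theta\in(0,2\pi)^{J+1}$ put $e^{i\theta}y=(e^{i\theta_l}y^l)_l$. Let $L_s(y)$, $0\le s\le J+1$, be a smooth Hamiltonian, bounded together with all its derivatives. Let $\phi_s$ be its flow from time $0$, and put
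\[\F(\theta,s)=\{y\in\C^d:\ \phi_s(e^{i\theta}y)=y\}.\]
Since $\phi_s-\mathrm{id}$ is bounded, these sets are bounded locally uniformly in $\theta$. The following lemma is proved in Appendix \ref{app:sel}.

\begin{lemma}[Action selector]\label{lem:sel}
There is a locally Lipschitz function $c$ on $(0,2\pi)^{J+1}\times[0,J+1]$, with $c(\theta,0)=0$, which has the following property. Let $(\theta+tb,s+ta)$, $0\le t\le1$, be a segment in its domain, and let $\kappa\in\R$. If
\[\sum_lb_l|y^l|^2+aL_{s+ta}(y)\ge\kappa\qquad\text{for all }t\in[0,1],\ y\in\F(\theta+tb,s+ta),\]
then $c(\theta+b,s+a)-c(\theta,s)\ge\kappa$.
\end{lemma}

The constants in the next theorem depend neither on the dimension, nor on $J$, nor on the derivatives of the Hamiltonians.

\begin{theorem}\label{thm:abstract}
Let $0<E<2\pi R^2$. There are $h,C>0$, depending only on $E$ and $R$, with the following property. Let $1\le\omega_0\le\dots\le\omega_J$ and $\eps_1,\dots,\eps_J\ge0$ satisfy
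\begin{equation}\label{eq:small}
\sum_{j=1}^J\omega_j\bar\eps_j\le h,\qquad\text{where }\ \bar\eps_j=\sum_{i\ge j}\eps_i.
\end{equation}
Let $L=\sum_{j=0}^JL^j$, where $L^j\in C_c^\infty\big((j,j+1)\times(V_0\oplus\dots\oplus V_j)\big)$, $0\le L^0\le E$, and
\[|L_s^j(y)|\le\eps_j\Big(1+\sum_{l\le j}\omega_l|y^l|^2\Big),\qquad j\ge1.\]
Then there are $\theta$ and $y\in\F(\theta,J+1)$ with
\[|y|<R,\qquad\sum_l\omega_l|y^l|^2\le C\omega_0.\]
\end{theorem}

\begin{proof}
Choose $0<h<\pi/4$ so small that $R_1^2:=(E+2h)/(2\pi-8h)<R^2$. Put $c_j(\theta)=c(\theta,j+1)$ and $\omega^{(j)}=(\omega_0,\dots,\omega_j,0,\dots,0)$.

\medskip

\textbf{Step 1} (comparison). By Lemma \ref{lem:sel}, $0\le c_0\le E$ and each $c_j$ is nondecreasing in each variable. Points of $\F(\theta,j+1)$ have $y^l=0$ for $l>j$, so $c_j$ is independent of $\theta_l$ for $l>j$. Apply the lemma to the segment from $(\theta-\eps_j\omega^{(j)},j)$ to $(\theta,j+1)$, and to the segment from $(\theta,j+1)$ to $(\theta+\eps_j\omega^{(j)},j)$. This gives
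\[c_{j-1}(\theta-\eps_j\omega^{(j)})-\eps_j\le c_j(\theta)\le c_{j-1}(\theta+\eps_j\omega^{(j)})+\eps_j.\]
We iterate, starting from $\theta\in[2h,2\pi-2h]^{J+1}$. By \eqref{eq:small}, each angle is shifted by at most $h$ in total. For $1\le j\le i\le J$ we obtain
\begin{equation}\label{eq:sandwich}
c_{j-1}(\theta-\bar\eps_j\omega^{(j-1)})-\bar\eps_j\le c_i(\theta)\le c_{j-1}(\theta+\bar\eps_j\omega^{(j-1)})+\bar\eps_j.
\end{equation}
In particular $-h\le c_i\le E+h$ on this cube.

\medskip

\textbf{Step 2} (averaging). Let $\bar c_i(\theta)$ be the mean of $c_i$ over $\theta+[-h,h]^{J+1}$. It is a $C^1$ function with nonnegative partial derivatives. Put
\[r_j=3h+\sum_{l=1}^j\omega_l\bar\eps_l\le4h,\qquad\mathcal Q_j=[r_j,2\pi-r_j]^{J+1},\qquad a_j=\max_{0\le i\le J}\max_{\mathcal Q_j}\partial_{\theta_j}\bar c_i.\]
The quantity $2h\,\partial_{\theta_j}\bar c_i$ is the difference of the means of $c_i$ over two opposite faces of the small cube. Hence $a_0\le(E+2h)/(2h)$.

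Let $j\ge1$ and $\theta\in\mathcal Q_j$. If $i<j$, then $\partial_{\theta_j}\bar c_i=0$. If $i\ge j$, we use \eqref{eq:sandwich}, whose outer terms do not depend on $\theta_j$:
\[2h\,\partial_{\theta_j}\bar c_i(\theta)\le\bar c_{j-1}(\theta+\bar\eps_j\omega^{(j-1)})-\bar c_{j-1}(\theta-\bar\eps_j\omega^{(j-1)})+2\bar\eps_j\le2\bar\eps_j\Big(1+\sum_{l<j}\omega_la_l\Big).\]
The last inequality holds because the segment joining the two points lies in $\mathcal Q_{j-1}$, hence in every $\mathcal Q_l$ with $l<j$. Thus $\Sigma_j=1+\sum_{l\le j}\omega_la_l$ satisfies $\Sigma_j\le(1+\omega_j\bar\eps_j/h)\Sigma_{j-1}$. By \eqref{eq:small},
\[\sum_l\omega_la_l\le e\,\Sigma_0\le C_2\,\omega_0,\qquad C_2=C_2(E,R).\]

\medskip

\textbf{Step 3} (choice of the angles). The mean value theorem on the diagonal of $\mathcal Q_J$ gives $\theta^*\in\mathcal Q_J$ with $\sum_l\partial_{\theta_l}\bar c_J(\theta^*)\le R_1^2$. Put
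\[b_l=1+\frac{R^2-R_1^2}{2C_2\,\omega_0}\,\omega_l.\]
Then $b\cdot\nabla\bar c_J(\theta^*)<R^2$. Since $\nabla\bar c_J$ is the mean of $\nabla c_J$, there is a point $\theta$ at which $c_J$ is differentiable and $b\cdot\nabla c_J(\theta)<R_2^2$, for some $R_2<R$.

For small $t>0$ we have $c_J(\theta+tb)-c_J(\theta)<tR_2^2$. By Lemma \ref{lem:sel}, there are $t'\in[0,t]$ and $y\in\F(\theta+t'b,J+1)$ with $\sum_lb_l|y^l|^2<R_2^2$. This gives both conclusions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disp}}
Choose $E$ and $R'$ with $\max G<E<2\pi R'^2<2\pi R^2$. Choose a trigonometric polynomial $f_{**}$ with $\norm{f_{**}-f_*}_{-1/2}<R-R'$, and put $A_0=\norm{f_{**}}_{-1/2}+R$. Let $N_0$ be large, so that in particular $f_{**}\in\E_{N_0}$, and put $N_j=2^jN_0$.

Fix $J$. On $\E_{2N_J}$ use the symplectic coordinates $y_n=n^{-1/2}(u-f_{**})_n$. Let $V_0$ consist of the modes $n\le2N_0$, and $V_j$ of the modes $N_j<n\le2N_j$ for $j\ge1$.

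The map $\psi_{N_0}$ is the time-one map of $G\circ\phi^T_{H_{N_0}}$. Cut this function off in $\E_{2N_0}$ away from the trajectories which start in $\{\norm u_{-1/2}\le A_0\}$. Then multiply it by a nonnegative function in $C_c^\infty(0,1)$ with integral one and maximum close to one. This defines $L^0$, with $0\le L^0\le E$.

For $j\ge1$ let $L^j$ be the Hamiltonian of Proposition \ref{prop:hofer} with $N=N_{j-1}$, shifted to the time interval $(j,j+1)$. All these maps act trivially on the higher modes. By induction, $\phi_{J+1}=\psi_{N_J}$ on $\{\norm u_{-1/2}\le A_0\}$.

On $\E_{2N_j}$ we have $1+\norm u_2^2\lesssim1+\sum_{l\le j}N_l^5|y^l|^2$, with a constant depending only on $f_{**}$. So the bounds in Theorem \ref{thm:abstract} hold with
\[\omega_j=N_j^5,\qquad\eps_j=CN_j^{-5-\delta},\qquad\sum_{j\ge1}\omega_j\bar\eps_j\lesssim N_0^{-\delta}.\]
Fix $N_0$ so that \eqref{eq:small} holds for all $J$, with $R'$ in place of $R$. The points $e^{i\theta}y$ and $y$ given by the theorem correspond to functions $f^J,g^J\in\E_{2N_J}\cap B_{R'}(f_{**})$. They are bounded in $H^2$ uniformly in $J$, and
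\[\phi^T_{H_{N_J}}g^J=\tau\big(\phi^T_{H_{N_J}}f^J\big).\]
Along a subsequence they converge weakly in $H_0^2$ to some $f,g\in B_R(f_*)$. Lemma \ref{lem:H2} gives $\Phi(T)g=\tau(\Phi(T)f)$. \qed

\subsection{Proof of Theorem \ref{thm:main} for the renormalized flow}\label{sec:ren}
Let $\Delta$ be the closed disc $\{|z_k-k^{-1/2}\zeta|\le r\}$ in the $z_k$-plane. Choose $a>0$ with $\pi r^2<a^2<\pi R^2$. After an area-preserving change of coordinates in this plane, $\Delta$ lies in the open square $(0,a)^2$. The Hamiltonian $2a(a-\operatorname{Im}z)$ generates translation by $a$ in unit time. Cut it off inside the strip $0<\operatorname{Im}z<a$, away from the region swept out by $\Delta$. We obtain a compactly supported $G(z_k)$ with $0\le G<2\pi R^2$ and $\tau(\Delta)\cap\Delta=\emptyset$.

Let $f,g$ be given by Theorem \ref{thm:disp}. The $z_k$-coordinates of $\Phi(T)f$ and $\Phi(T)g$ cannot both lie in $\Delta$. So one of $f,g$ satisfies the required strict inequality. By Lemma \ref{lem:H2}, so does a sufficiently long partial sum of its Fourier series. \qed

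\section{Return to the original equation: Proof of Theorem \ref{thm:main}}\label{sec:return}
\begin{proof}[Proof of Proposition \ref{prop:high}]
We treat $T>0$; negative times are identical. Let $u(t)=\Phi(t)f$ and $u^\la(t)=\Phi(t)(f+2a\cos\la x)$. For large $\la$ the mass of $u^\la$ is $\M(f)+2a^2$. By \eqref{eq:gauge}, it suffices to show that
\[d(t)=\sum_{n\ne\pm\la}|u_n^\la(t)-u_n(t)|\]
tends to zero uniformly on $[0,T]$. We work in the $\ell^1$ norm of the Fourier coefficients, on the largest interval $[0,T']\subset[0,T]$ on which
\[\norm{u^\la(t)}_{\ell^1}\le\varrho:=\sup_{[0,T]}\norm u_{\ell^1}+2a+1.\]

Equation \eqref{eq:RK} reads
\[\dot u_n=i\big(p(n)-\mu n|u_n|^2\big)u_n+in\,\N_n(u),\qquad\N_n(u)=\frac\mu3{\sum}^*u_{n_1}u_{n_2}u_{n_3}.\]
Here the sum, $\Omega$ and $n_*$ refer to the quadruple $(n_1,n_2,n_3,-n)$. Put
\[\mathcal B_n(u)=\frac\mu3\sideset{}{^*}\sum_{n_*>N_1}\frac n\Omega u_{n_1}u_{n_2}u_{n_3}.\]
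By \eqref{eq:gap}, we can fix $N_1$ so that $\mathcal B$ is $\frac12$-Lipschitz on the ball of radius $\varrho$ in $\ell^1$. The function $w=u-\mathcal B(u)$ satisfies
\begin{equation}\label{eq:w}
\dot w_n=i\big(p(n)-\mu n|u_n|^2\big)w_n+\mathcal R_n(u),
\end{equation}
where
\[\begin{aligned}
\mathcal R_n(u)={}&\frac{i\mu n}3\sideset{}{^*}\sum_{n_*\le N_1}u_{n_1}u_{n_2}u_{n_3}-i\mu n|u_n|^2\mathcal B_n(u)\\
&-i\mu\sideset{}{^*}\sum_{n_*>N_1}\frac{nn_1}\Omega\big(\N_{n_1}(u)-\mu|u_{n_1}|^2u_{n_1}\big)u_{n_2}u_{n_3}.
\end{aligned}\]
The same holds for $u^\la$ and $w^\la=u^\la-\mathcal B(u^\la)$. The coefficients $n^2/\Omega$ and $nn_1/\Omega$ are $O(n_*^{-1})$, so $\mathcal R$ is Lipschitz on bounded subsets of $\ell^1$.

Let $\check u$ be $u^\la$ with the modes $\pm\la$ deleted. Since $u$ is smooth,
\[\norm{\check u-u}_{\ell^1}\le d+o(1),\qquad\sum_{|n|\ge\la/4}|\check u_n|\le d+o(1).\]
We compare $\mathcal B$ and $\mathcal R$ at $u^\la$ and at $\check u$. Terms with $n_*\ge\la/2$ contribute $O(\la^{-1})$. In the other terms, the modes $\pm\la$ occur only inside $\N_{n_1}$ with $|n_1|<\la/2$. A triple in this sum which contains $\la$ also contains an entry below $-\la/4$. That entry is not $-\la$, since the quadruple is unpaired. The same applies with signs reversed. These terms therefore contribute $O(d)+o(1)$. Consequently
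\[\norm{\mathcal B(u^\la)-\mathcal B(u)}_{\ell^1}\le\tfrac12d+o(1),\qquad\norm{\mathcal R(u^\la)-\mathcal R(u)}_{\ell^1}\le Cd+o(1).\]

By \eqref{eq:w},
\[\frac d{dt}|w_n^\la-w_n|\le|nw_n|\,\big||u_n^\la|^2-|u_n|^2\big|+|\mathcal R_n(u^\la)-\mathcal R_n(u)|.\]
The factor $|nw_n|$ is bounded, as $u$ is smooth. Summing over $n\ne\pm\la$ gives $d(t)\le o(1)+C\int_0^td(s)\,ds$, so $d=o(1)$ on $[0,T']$. Then $\mathcal R_\la(u^\la)=o(1)$, and \eqref{eq:w} gives $|u_\la^\la(t)|=a+o(1)$. Hence $\norm{u^\la}_{\ell^1}\le\varrho-1+o(1)$ on $[0,T']$, and $T'=T$ for large $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement for $\Phi$ was proved in Section \ref{sec:ren}. Let $f$ be the trigonometric polynomial it provides. If $T=0$, we are done. Otherwise choose $a\ge0$ with $kT(\M(f)+2a^2)\in2\pi\Z$. For large $\la$, the trigonometric polynomial $f+2a\cos\la x$ belongs to $B_R(f_*)$. By Proposition \ref{prop:high}, the $k$-th coefficient of its image under $S(T)$ tends to $(\Phi(T)f)_k$. So it satisfies the required inequality for large $\la$.
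\end{proof}

\appendix

\section{$L^6$-Strichartz estimates: Proof of Lemma \ref{lem:L6}}\label{app:L6}
We use the following case of \cite[Theorem 2.2]{BD2015}. Let $\Xi$ be a $\la^{-1}$-separated subset of a fixed compact $C^2$ plane curve with positive curvature. Then, on any disc of radius $\gtrsim\la^2$, the mean of $|\sum_{\xi\in\Xi}a_\xi e^{i\xi\cdot X}|^6$ is at most $C_\eps\la^\eps\norm a_{\ell^2}^6$.

Let $\norm g_{\ell^2}\le1$, and put
\[U_g(t,x)=\sum_ng(n)e^{i(nx+tp(n))},\qquad|U|_q^q=N^3\int_{|t|\le N^{-3}}\int_\T|U|^q\,dx\,dt.\]
Suppose first that $g$ is supported in $\la\le n<2\la$, with $1\le\la\le4N$. Apply the quoted theorem to the curve $(\xi,\xi^5)$, $1\le\xi\le2$, with $X=(\la x,\la^5t)$, and use periodicity in $x$. The term $\gamma n$ in $p(n)$ is a translation. For $|t|\lesssim\la^{-3}$, the factor $e^{it\beta n^3}$ can be expanded in its power series. We obtain
\[\la^3\int_{|t|\le64\la^{-3}}\int_\T|U_g|^6\,dx\,dt\lesssim\la^{0+}.\]
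Together with Bernstein's inequality, this gives
\[|U_g|_6^6\lesssim\min\big(\la^2,N^{0+}(N/\la)^3\big)\lesssim N^{6/5+}.\]
Negative $n$ are treated in the same way. Summing dyadically, $|U_g|_6\lesssim N^{1/5+}$ for all $g$ supported in $0<|n|\le4N$. If also $|n|\gtrsim N$ on the support, then $|U_g|_4\lesssim|U_g|_6\lesssim N^{0+}$.

Choose an even $\vartheta\in C_c(-1,1)$ whose Fourier transform is nonnegative, and at least $1$ on $[-1,1]$. For $g_j\ge0$,
\[\sum_{\substack{\bn\in\Gamma_m\\|\Omega-lN^3|\le N^3}}\prod_jg_j(n_j)\lesssim N^3\int_\R\int_\T\vartheta(N^3t)e^{-ilN^3t}\prod_jU_{g_j}\,dx\,dt\lesssim\prod_j|U_{g_j}|_m.\]
This proves (2). In (1), two factors have frequencies $\gtrsim N$, and the other four contribute $N^{4/5+}$. \qed

\section{The action selector: Proof of Lemma \ref{lem:sel}}\label{app:sel}
We adapt the minimax construction of \cite{Viterbo1992,HZ1994} to twisted periodic paths. Fix an integer $q\ge1$. To $\xi=(\xi_m)_{|m|\le q}$, $\xi_m\in\C^d$, associate the path
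\[y^l(t)=\sum_{|m|\le q}e^{i(2\pi m-\theta_l)t}\xi_m^l,\qquad0\le t\le1,\]
and the action
\[\A(\xi;\theta,s)=\sum_{l,m}(\theta_l-2\pi m)|\xi_m^l|^2+s\int_0^1L_{st}(y(t))\,dt.\]
The quadratic part is negative definite on the space $X^-$ of the modes $m\ge1$, and positive definite on the space $X^+$ of the modes $m\le0$. The integral is bounded and has bounded gradient.

Let $c^q(\theta,s)$ be the infimum of the numbers $\alpha$ such that all large centered spheres of $X^-$ are contractible in $\{\A\le\alpha\}$. Such a sphere bounds a disc in $X^-$, and it is not contractible in the complement of $X^+$. Hence $|c^q(\theta,s)|\le s\sup|L|$.

\medskip

\textbf{Dependence on parameters.} Let $\A_\la$, $0\le\la\le1$, be the functionals along a segment of parameters, with minimax values $c_\la^q$. We claim:
\begin{equation}\label{eq:claim}
\text{if }\ \partial_\la\A_\la>\kappa\ \text{ at all critical points of all }\A_\la,\ \text{ then }\ c_1^q-c_0^q\ge\kappa.
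\end{equation}
We have $|\partial_\la\A_\la|\le C(1+|\xi|^2)$ and $|\nabla\A_\la|\ge C^{-1}|\xi|-C$. By compactness, $\partial_\la\A_\la+C'|\nabla\A_\la|^2\ge\kappa$ everywhere if $C'$ is large. The flow $\eta_\la$ of $C'\nabla\A_\la$ is complete, and
\[\A_0\circ\eta_\la^{-1}\le\A_\la-\la\kappa.\]
If a large sphere $\Sigma$ is contractible in $\{\A_1\le\alpha\}$, then $\eta_1^{-1}\Sigma$ is contractible in $\{\A_0\le\alpha-\kappa\}$. The homotopy $\eta_\la^{-1}\Sigma$ also stays in this set, because $\A_\la$ is uniformly very negative on $\Sigma$. This proves \eqref{eq:claim}.

\medskip

\textbf{The limit $q\to\infty$.} Critical points satisfy
\[\dot y=i\,\mathbb P_{q,\theta}\big(s\,\partial_{\bar y}L_{st}(y)\big),\qquad y(1)=e^{-i\theta}y(0),\]
where $\mathbb P_{q,\theta}$ is the orthogonal projection in $L^2(0,1)$ onto the space of our paths. They are therefore bounded in $H^1(0,1)$, uniformly in $q$ and locally uniformly in the parameters. So are the derivatives
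\[\begin{aligned}
\partial_{\theta_l}\A&=\int_0^1\Big(|y^l|^2+2s\operatorname{Re}\big(\overline{\partial_{\bar y^l}L_{st}(y)}\cdot(-ity^l)\big)\Big)dt,\\
\partial_s\A&=\int_0^1\big(L_{st}(y)+st\,(\partial_sL)_{st}(y)\big)\,dt
\end{aligned}\]
at critical points. By \eqref{eq:claim}, the functions $c^q$ are locally Lipschitz uniformly in $q$. Let $c$ be the locally uniform limit of a subsequence. Then $c(\theta,0)=0$.

Take any sequence of critical points with $q\to\infty$ and parameters converging to $(\theta,s)$. A subsequence converges uniformly to a solution of $\dot y=is\,\partial_{\bar y}L_{st}(y)$ with $y(1)=e^{-i\theta}y(0)$. Thus $y(1)\in\F(\theta,s)$. The two derivatives above converge to
\[\int_0^1\frac d{dt}\big(t|y^l(t)|^2\big)\,dt=|y^l(1)|^2,\qquad\int_0^1\frac d{dt}\big(tL_{st}(y(t))\big)\,dt=L_s(y(1)).\]
Under the hypothesis of the lemma, \eqref{eq:claim} therefore applies with any $\kappa'<\kappa$ once $q$ is large. Letting $q\to\infty$ and then $\kappa'\to\kappa$ completes the proof. \qed

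\end{document}
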